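\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collective excitations of a dipolar Bose gas beyond the mean-field stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the shape oscillation frequencies of a large trapped Bose gas in which dipolar forces exceed contact forces ($\varepsilon_{dd}>1$). Such a gas breaks into fragments, and Thomas-Fermi theory does not apply to it. Starting from the extended Gross-Pitaevskii equation, we prove that in the thermodynamic limit the cloud follows the Thomas-Fermi scaling equations with $\varepsilon_{dd}$ replaced by 1, as long as its coarse-grained density stays below that of the fragments. The dipolar shifts of the collective modes and of the expanded aspect ratio therefore saturate. They are independent of the scattering length, the strength of quantum fluctuations, the density pattern and the phase coherence.
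\end{abstract}

\maketitle

Dipole-dipole interactions (DDI) have grown from a small correction in chromium condensates into the leading interaction in gases of erbium and dysprosium \cite{review}. Their strength is measured by the ratio $\varepsilon_{dd}=g_{dd}/g$ of the dipolar and contact coupling constants. At the mean-field level, a uniform condensate becomes unstable when $\varepsilon_{dd}$ exceeds 1.

Shape oscillations give precise access to these forces. Bismut \emph{et al.}\ \cite{bismut} turned the magnetic field applied to a chromium condensate ($\varepsilon_{dd}\approx0.16$) from one trap axis to another. They recorded the relative changes $\delta_Q$ of a mode frequency and $\delta_\sigma$ of the aspect ratio after expansion. At their largest atom numbers both followed Thomas-Fermi (TF) theory, in which the density is an inverted parabola whose radii obey scaling equations \cite{scaling,odell,gsp}. This theory has also been extended to higher modes, to tilted fields \cite{vanbijnen}, and to the first correction from quantum fluctuations \cite{lima}.

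For $\varepsilon_{dd}>1$, TF theory no longer describes large clouds, because the parabola is unstable against short-wavelength modulations transverse to the field. Quantum fluctuations arrest the collapse, and the gas forms droplets \cite{droplets,egpe} or, in simulations, honeycombs and labyrinths \cite{patterns}. The modes of droplet arrays have been measured \cite{tanzi,norcia}. Their theory rests on numerical solutions \cite{numerics}, on variational wave functions and sum rules \cite{numerics,zhang}, or on the hydrodynamics of extended crystals, with elastic coefficients computed for each pattern \cite{hydro}. We know of no exact result for the shape modes of a trapped, fragmented cloud.

In this Letter, we obtain these modes exactly in the thermodynamic limit, for any $\varepsilon_{dd}>1$ and any harmonic trap with one axis along the field. The result holds at finite amplitude and during free expansion, provided the fragments do not fill the center of the cloud. It shows that $\delta_Q$ and $\delta_\sigma$ remain locked to their TF values at $\varepsilon_{dd}=1$.

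The static picture behind this result is borrowed from the phase theory of ferromagnets, where fine domains leave only the magnetostatic energy of their average \cite{phase}. Our contribution concerns the dynamics. A shape oscillation changes the volume of the cloud, and one must show that it does not compress the liquid inside the fragments. We use the modulated energy method \cite{modulated}, whose usual application to this type of limit requires a convex equation of state \cite{giesselmann}. We replace convexity by a bound on the work of the pressure, which needs no information on the pattern.

Our model is the extended Gross-Pitaevskii equation \cite{egpe} for $N$ atoms of mass $m$ polarized along $z$. Its mean field is $gn+g_{dd}(3K-1)n+\gamma n^{3/2}$, where $K$ multiplies Fourier components by $k_z^2/k^2$. The coefficient $\gamma>0$ accounts for quantum fluctuations, and its value will not matter. The local part of the energy per atom is smallest at the liquid density $n_0=[5(g_{dd}-g)/6\gamma]^2$. We measure densities in units of $n_0$, lengths in units of $L=(N/n_0)^{1/3}$, energies per atom in units of $3g_{dd}n_0$, and times in units of $L(m/3g_{dd}n_0)^{1/2}$. Up to a constant potential, the equation becomes
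\begin{equation}
ih\partial_t\psi=\Big[-\frac{h^2}{2}\Delta+\frac12\,r\cdot\Omega r+w'(n)+Kn\Big]\psi ,
\label{gp}
\end{equation}
with $n=|\psi|^2$, $\int n=1$ and $h=\hbar/(L\sqrt{3mg_{dd}n_0})\propto N^{-1/3}$. The local energy density and the pressure $p=nw'-w$ are
\begin{align}
w&=\beta n(1-\sqrt n)^2(1+2\sqrt n),\nonumber\\
p&=3\beta n^2(\sqrt n-1),
\label{eos}
\end{align}
where $\beta=(1-1/\varepsilon_{dd})/18>0$. The symmetric matrix $\Omega(t)$ has eigenvalues $\omega_i^2$, and $z$ is one of its axes. The thermodynamic limit of a trapped gas, $N\to\infty$ with $N\omega_i^3$ fixed in laboratory units, is $h\to0$ at fixed $\Omega$. We consider finite-energy solutions. As the nonlinearity is energy-subcritical, they obey the usual balance laws for mass, momentum and energy \cite{cauchy}.

We compare $n$ with a parabolic envelope. Let $r=B(t)\xi$, where the matrix $B$ does not mix $z$ with $x$ and $y$. We set $v=\det B$, $M=(B^TB)^{-1}$, $A=15/8\pi$ and
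\[
\bar n=\bar\rho(\xi)/v,\qquad \bar\rho=A(1-\xi^2)_+ .
\]
In the coordinates $\xi$, the operator $K$ multiplies by $c(q)=M_{zz}q_z^2/(q\cdot Mq)$. Writing $\langle\cdot\rangle$ for the average over unit vectors $q$, we let $B$ evolve according to
\begin{equation}
B^T(\ddot B+\Omega B)=\frac{6A}{v}\langle c\,qq^T\rangle .
\label{scale}
\end{equation}
This equation preserves the block form of $B$ and the symmetry of $B^T\dot B$. The TF equations \cite{odell,gsp} are Eq.~(\ref{scale}) with $c$ replaced by $c-6\beta$. They coincide with it at $\varepsilon_{dd}=1$.

When the trap axes are fixed and $B=\mathrm{diag}(R_i)$, Eq.~(\ref{scale}) reads $\ddot R_i=-\partial\mathcal U/\partial R_i$, with
\begin{equation}
\mathcal U=\frac12\sum_j\omega_j^2R_j^2+A\int_0^\infty\! d\lambda\prod_j(R_j^2+\lambda)^{-\nu_j}
\label{pot}
\end{equation}
and $(\nu_x,\nu_y,\nu_z)=(\frac12,\frac12,\frac32)$. To see this, apply $R_i\partial/\partial R_i$ to $\int d^3k\,(k_z^2/k^2)\exp(-\sum_j R_j^2k_j^2)$, and evaluate the result either by rescaling $k$ or with $k^{-2}=\int_0^\infty e^{-\lambda k^2}d\lambda$. In a confining trap, $\mathcal U$ is a strictly convex function of the $R_j^2$ which grows at infinity. Where a radius vanishes, it is infinite or has slope $-\infty$. There is thus a unique equilibrium, with positive radii.

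Our main result is the following. \emph{Fix $\beta>0$, a duration $t_f$, and a trap $\Omega(t)$ which is static and confining for $t<0$ and piecewise smooth afterwards. Let $B$ solve Eq.~(\ref{scale}), starting at rest from equilibrium, and assume that the peak envelope density $A/v$ is below 1 on $[0,t_f]$. Let $\psi$ solve Eq.~(\ref{gp}), starting from any state whose energy in the initial trap is within $\mathcal E$ of the minimum. Then there are constants $C,\alpha>0$ such that, for $h+\mathcal E$ small enough and $0\le t\le t_f$,}
\begin{equation}
\Big|\int r_ir_j\,n-\frac{(BB^T)_{ij}}7\Big|+\int w(n)\le C(h+\mathcal E)^\alpha .
\label{main}
\end{equation}
\emph{The same bound holds for $|\int f(n-\bar n)|$, for any smooth compactly supported $f$, with $C$ depending on $f$.}

Since $w$ vanishes only at $n=0$ and $n=1$, the gas remains a fine mixture of vacuum and liquid. Only its local average is parabolic. In the derivation, $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $\beta$, $t_f$ and the trap, and $\|\cdot\|$ is the $L^2$ norm in $\xi$.

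We first need the dipolar potential of the envelope, including outside the cloud. An angular integration shows that $\bar\rho=A\langle[1-3(q\cdot\xi)^2]\mathbf 1_{|q\cdot\xi|<1}\rangle$. This is the Fourier integral of $\bar\rho$ in polar coordinates, so $K$ acts by inserting $c(q)$ in the average (see \cite{mateu} for representations of this kind). Hence
\begin{align}
K\bar\rho&=A\langle c\,[1-3(q\cdot\xi)^2]\rangle+W,\nonumber\\
W&=A\langle c\,[3(q\cdot\xi)^2-1]\mathbf 1_{|q\cdot\xi|>1}\rangle\ge0 .
\label{W}
\end{align}
Let $d=(\xi^2-1)_+$. For $|\xi|\le3$, the two caps $|q\cdot\xi|>1$ have an area of order $d$. The mean of $q_z^2$, and hence of $c$, is of order $\xi_z^2+d$ both on the caps and on their rims. The gradient of $W$ consists of a cap integral and a rim integral, so that
\begin{equation}
W\gtrsim d\,(\xi_z^2+d),\qquad |\nabla W|\lesssim(\xi_z^2+d)\mathbf 1_{d>0}
\label{Wb}
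\end{equation}
for $|\xi|\le3$. For $|\xi|\ge2$, the directions within $60^\circ$ of $\xi$ give $W\gtrsim\xi^2$.

We now go to the comoving frame \cite{scaling}, by writing $\psi=v^{-1/2}\phi(\xi,t)\exp(i\,r\cdot\dot BB^{-1}r/2h)$. Let $\rho=|\phi|^2$ and $\sigma=\rho-\bar\rho$. By Eqs.~(\ref{scale}) and (\ref{W}) all quadratic potentials cancel. Up to a global phase, $\phi$ evolves with the Hamiltonian
\begin{equation}
H=\int\Big[\frac{h^2}2\nabla\phi^*\!\cdot M\nabla\phi+v\,w+\frac{W\rho}{v}+\frac{\sigma K\sigma}{2v}\Big]d^3\xi ,
\label{H}
\end{equation}
where $w$, and $p$ below, are evaluated at $n=\rho/v$. The four contributions are nonnegative, and our aim is to show that $H$ stays small.

This will suffice. Consider the field $Y=\nabla\Delta^{-1}\sigma$, for which $\|Y\|^2\propto\int|\hat\sigma|^2q^{-2}d^3q$. If $H\le1$, both $\hat\sigma$ and $\|\sigma\|$ are bounded. For $\delta\le1$, the regions $|q_z|>\delta$, $|q|>1/\delta$ and the remainder contribute at most of order $H/\delta^2$, $\delta^2$ and $\delta\ln(2/\delta)$. Taking $\delta=H^{1/3}$ gives
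\begin{equation}
\|Y\|^2\lesssim H^{1/4}.
\label{Y}
\end{equation}
Now $|\int f\sigma|\le\|\nabla f\|\,\|Y\|$, while $\int_{|\xi|>2}\xi^2\rho\lesssim H$ and $\int\xi_i\xi_j\bar\rho=\delta_{ij}/7$. Any bound on $H$ by a positive power of $h+\mathcal E$ therefore proves the result.

In the initial trap, $H$ equals the energy up to a constant, so $H(0)$ can be bounded with a trial state. As for magnetic domains \cite{phase}, we take stripes of period $\ell\gg h$. Let $\theta=\bar\rho/v<1$, and let $\tau$ be the fractional part of $\xi_x/\ell$. The continuous function $S=\min(\tau,\theta)-\tau\theta$ vanishes outside the unit ball, and inside it
\[
\mathbf 1_{\tau<\theta}-\theta=\ell\,\partial_xS+O(\ell),\qquad|\partial_zS|\lesssim1 .
\]
Since $c\,q_x^2\lesssim q_z^2$, the density $v\mathbf 1_{\tau<\theta}$ has $\int\sigma K\sigma\lesssim\ell^2$, and both $w$ and $W\rho$ vanish for it. We smooth its walls by taking $\phi=\sqrt v\min\{1,(\ell/h)\min(\tau,\theta-\tau)_+\}$. The walls have volume $O(h/\ell)$, and $h|\nabla\phi|\lesssim1$, so they cost $O(h/\ell)$. Normalization multiplies $\phi$ by $1+O(\ell+h/\ell)$, at a cost $O(\ell^2+h/\ell)$ because $w$ is quadratic near $n=1$. With $\ell=h^{1/3}$ we obtain
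\begin{equation}
H(0)\lesssim h^{2/3}+\mathcal E .
\label{H0}
\end{equation}
The actual initial state need not be striped.

At later times, $H$ changes only through its explicit time dependence. Because $|\partial_tc|\lesssim c$, we also have $|\partial_tW|\lesssim W$, and thus
\begin{equation}
\dot H=O(H)-\dot v\int p\,d^3\xi .
\label{Hdot}
\end{equation}
The last term is the obstacle. Near $n=1$ the pressure is linear in $n-1$ whereas $w$ is quadratic. A direct estimate gives only $\dot H\lesssim\sqrt H$, which would let $H$ grow to order one.

To go further, we distinguish the liquid region $\mathcal L$, where $|\rho-v|\le v/2$, and the overdense region $\mathcal D$, where $\rho>3v/2$. By Eq.~(\ref{eos}), $p^2\lesssim(\rho-v)^2\lesssim w$ in $\mathcal L$, $|p|\lesssim w$ outside $\mathcal L$, and $\rho+\rho^2+\rho^{5/2}\lesssim w$ in $\mathcal D$. The current $J=h\,\mathrm{Im}\,\phi^*\nabla\phi$ satisfies $\partial_t\rho=-\nabla\cdot(MJ)$, and Young's inequality gives
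\begin{equation}
\int_{\mathcal D^c}|J|^2+\int_{\mathcal D}\big(|J|+|J|^{10/7}\big)\lesssim H .
\label{J}
\end{equation}
The same bound holds with $h\nabla\rho$ in place of $J$.

To treat both regions at once, we measure functions by $[f]=\int(\sqrt{1+|f|^2}-1)\,d^3\xi$. One has $[f]\le\int|f|^a$ for $1\le a\le2$, and $[f_1+f_2]\lesssim[f_1]+[f_2]$. Multiplication by a bounded function increases $[f]$ by at most a constant factor. By convexity, so does convolution with a kernel of bounded $L^1$ norm, and $[\int_0^tf\,dt']\lesssim\int_0^t[f]\,dt'$. Finally, $\|f\|^2\lesssim\Lambda[f]$ whenever $|f|\lesssim\Lambda$ with $\Lambda\ge1$.

The pressure is constrained by momentum conservation. For a vector field $X(\xi,t)$ supported in $|\xi|\le3$,
\begin{align}
\frac d{dt}\int J\cdot X={}&v\int p\,\nabla\!\cdot\!X+\int J\cdot\partial_tX\nonumber\\
&+\frac{h^2}4\int\nabla\rho\cdot M\nabla(\nabla\!\cdot\!X)\nonumber\\
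&+h^2\int M_{jk}\,\mathrm{Re}(\partial_i\phi^*\partial_k\phi)\,\partial_jX_i\nonumber\\
&-\frac1v\int\rho X\cdot\nabla(W+K\sigma),
\label{mom}
\end{align}
with repeated indices summed. Suppose that $X$, its first derivatives in space and time, and $h\nabla(\nabla\cdot X)$ are all $O(\Lambda)$, with $\Lambda\ge1$. We claim that
\begin{align}
&\Big|v\int p\,\nabla\!\cdot\!X-\frac d{dt}\int J\cdot X\Big|\nonumber\\
&\quad\lesssim\Lambda\big(H+[X]+[\partial_tX]+[\partial_zX]+[h\nabla(\nabla\!\cdot\!X)]\big).
\label{virial}
\end{align}
By Eq.~(\ref{J}), the second and third terms on the right of Eq.~(\ref{mom}) are $\lesssim\Lambda H+\|\partial_tX\|^2+\|h\nabla(\nabla\cdot X)\|^2$, which is of the required size. The fourth is $O(\Lambda H)$. It remains to bound the two forces.

For the force $\nabla W$, the region $\mathcal D$ contributes $O(\Lambda H)$. Elsewhere $\rho$ is bounded. Consider a line parallel to $z$, and let $b$ be the maximum of $|X|$ on it, so that $b^2\lesssim\int|\partial_zX|^2d\xi_z$. Where $d\ge b$, Eq.~(\ref{Wb}) gives $b|\nabla W|\lesssim W$. Where $0<d<b$, it gives $b|\nabla W|\lesssim b|\xi_z|+b^2$. This integrates to $O(b^2)$ along the line, because $\partial_zd=2\xi_z$. Summing over lines, we find $\int\rho|X||\nabla W|\lesssim\Lambda H+\|\partial_zX\|^2$.

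For the dipolar force we write $K\sigma=\partial_zu$, where $\nabla\cdot M\nabla u=M_{zz}\partial_z\sigma$ and $\|\nabla u\|^2\lesssim H$. An integration by parts in $z$ turns $-\int\rho X\cdot\nabla K\sigma$ into
\[
\int\big(\rho\,\partial_zX+X\partial_z\bar\rho\big)\cdot\nabla u+\int(\partial_z\sigma)\,X\cdot\nabla u .
\]
Separating $\mathcal D$ again, the first integral is $\lesssim\Lambda H+\|X\|^2+\|\partial_zX\|^2$. By the equation for $u$, the second is a Maxwell stress,
\[
\frac1{M_{zz}}\int\Big[\frac12(\nabla\!\cdot\!X)\nabla u\cdot M\nabla u-(M\nabla u)_j\,\partial_jX_i\,\partial_iu\Big],
\]
which is $O(\Lambda H)$. These steps are legitimate at finite energy, since $\rho,\nabla u\in L^3$ and $\nabla\rho,\nabla\nabla u\in L^{3/2}$. This proves Eq.~(\ref{virial}).

We next construct a field $X$ which is small, yet has divergence close to 1 in the liquid. Physically, it inflates each fragment into the neighboring vacuum. Define
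\[
I(t)=h+H(0)^{1/4}+\int_0^tH\,dt' ,
\]
and fix a time $t$ at which $I=I(t)$ is below a small constant $I_*$. We work in the cylinder $U=\{|\xi|<4,\ -1<t'<t\}$, giving all quantities their initial values for $t'<0$. We call a function \emph{small} if $\int_{-1}^t[f]\,dt'\lesssim I$, the spatial integral being restricted to its domain. Adapting the pressure test field of compressible fluid theory \cite{lions}, we start from
\[
Z=\frac{Y}{v-\bar\rho}.
\]
The assumption $A/v<1$ keeps the denominator away from zero.

We use the Calder\'on-Zygmund theorem: $\nabla\nabla\Delta^{-1}$ is bounded on $L^a$ for $1<a<\infty$, with norm $O(a)$ for $a\ge2$ \cite{stein}. The continuity equation and Eq.~(\ref{J}) then give $[\partial_tY]\lesssim H$. With Eq.~(\ref{Y}) at the initial time, it follows that $[Y]\lesssim I$ at every $t'\le t$. Moreover $\|\partial_zY\|^2\lesssim\int\sigma K\sigma\lesssim H$. Thus $Z$, $\partial_tZ$ and $\partial_zZ$ are small.

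The transverse derivatives of $Z$ need not be small, or even bounded. However, up to a small term, $\nabla Z$ equals $\Theta=(v-\bar\rho)^{-1}\nabla\nabla\Delta^{-1}(\sigma\mathbf 1_{\mathcal D^c})$. As $\sigma\mathbf 1_{\mathcal D^c}$ is bounded in $L^1$ and $L^\infty$, the $L^a$ norm of $\Theta$ is at most $C_0a$ for $a\ge2$, with a constant $C_0\ge1$. Choose $a=2\ln(1/I)$ and $\Lambda=2eC_0a$. Then $\int_{|\Theta|>\Lambda/2}|\Theta|\le\frac12\Lambda e^{-a}\lesssim I$. A small function has the same bound on its space-time integral over the set where it exceeds $\Lambda/2$. For the space-time gradient $DZ$ we deduce
\[
\int_{U\cap\{|DZ|>\Lambda\}}|DZ|\lesssim I .
\]

We remove these rare large gradients with the Lipschitz truncation theorem \cite{fjm}. It states that on a bounded Lipschitz domain $U$, for any $Z\in W^{1,1}$ and $\Lambda>0$, there is a field $Z'$ with
\[
|DZ'|\le C\Lambda,\qquad\int_U|DZ'-DZ|\le C\int_{|DZ|>\Lambda}|DZ| ,
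\]
where $C$ depends only on $U$. Here $C$ is uniform in $t$, since our cylinders differ by bounded rescalings of time.

We add a constant to $Z'$ so that $Z'-Z$ has zero mean. The Poincar\'e inequality gives $\int_U|Z'-Z|\lesssim I$. Integrating $\partial_t(Z'-Z)$ then bounds $\int|Z'-Z|\,d^3\xi$ in the same way at each time, so that $[Z']\lesssim I$ at each time. If $|Z'|$ reaches a value $b\le1$, it exceeds $b/2$ in a volume $\gtrsim(b/\Lambda)^3$, whence $b^5\lesssim\Lambda^3I$. For $I_*$ small enough this shows that $|Z'|\lesssim(\Lambda^3I)^{1/5}$ everywhere.

Finally we set $X=\zeta\,(\eta_h*Z')$. Here $\eta_h$ is a spatial mollifier of radius $h$, and $\zeta$ is a smooth cutoff equal to 1 for $|\xi|\le2$ and to 0 for $|\xi|\ge3$. This field satisfies the hypotheses of Eq.~(\ref{virial}), $\partial_tX$ and $\partial_zX$ are small, and at each time
\begin{equation}
\|X\|^2\lesssim I,\qquad|X|\lesssim(\Lambda^3I)^{1/5}.
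\label{X}
\end{equation}
Since $\nabla\cdot Y=\sigma$, the divergence of $Z'$ differs by a small term from
\[
F=\frac{\min(\rho,3v/2)-\bar\rho}{v-\bar\rho},\qquad h^2\|\nabla F\|^2\lesssim H+h^2 .
\]
Therefore $\eta_h*F-F$ and $h\nabla\eta_h*F$ are small. The kernel $h\nabla\eta_h$ has bounded $L^1$ norm. In $h\nabla(\nabla\cdot X)$, the terms with derivatives of $\zeta$ are $O(h\Lambda)$, and $h^2\Lambda^2\lesssim I$ because $I\ge h$. It follows that $h\nabla(\nabla\cdot X)$ is small. In $\mathcal L$ we have $F-1=(\rho-v)/(v-\bar\rho)$, so $\nabla\cdot X-1$ is small in the part of $\mathcal L$ where $|\xi|\le2$.

We can now bound the work of the pressure. In that part of $\mathcal L$, we use $|p(1-\nabla\cdot X)|\le p^2+(1-\nabla\cdot X)^2$. Everywhere else, $|p|\lesssim w+W\rho$ and $|1-\nabla\cdot X|\lesssim\Lambda$. Hence $\int_0^tdt'\int|p(1-\nabla\cdot X)|\lesssim\Lambda I$. Combining this with Eqs.~(\ref{Hdot}) and (\ref{virial}) gives
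\[
H(t)\le C\Lambda I-\int_0^t\frac{\dot v}{v}\,\frac d{dt'}\Big(\int J\cdot X\Big)dt' .
\]
We integrate by parts, noting that $\dot v/v$ has a bounded derivative. By Eqs.~(\ref{J}) and (\ref{X}), at each time
\[
\Big|\int J\cdot X\Big|\lesssim\sqrt{HI}+(\Lambda^3I)^{1/5}H .
\]
The initial term and the remaining time integral are thus $O(I)$. For $I_*$ small enough, the term at time $t$ is at most $H(t)/2+CI$. We conclude that
\begin{equation}
\dot I=H\le C\,I\ln(1/I)
\label{osgood}
\end{equation}
as long as $I\le I_*$. As in Yudovich's argument for ideal fluids \cite{yudovich}, this integrates to $I(t)\le I(0)^{\exp(-Ct)}$. By Eq.~(\ref{H0}), $I(0)\lesssim(h+\mathcal E)^{1/6}$. For small $h+\mathcal E$, $I$ therefore stays below $I_*$ up to $t_f$, and Eq.~(\ref{osgood}) bounds $H$ by a positive power of $h+\mathcal E$. This completes the proof.

The collective frequencies follow by linearizing Eq.~(\ref{scale}). Let $Q_i$ and $Q_{ij}$ denote the integral in Eq.~(\ref{pot}) with the additional factors $(R_i^2+\lambda)^{-1}$ and $(R_i^2+\lambda)^{-1}(R_j^2+\lambda)^{-1}$, respectively. The equilibrium radii solve $\omega_i^2=2A\nu_iQ_i$. The squared frequencies of the three shape modes are the eigenvalues of the matrix
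\begin{equation}
4A\,R_iR_j\,\nu_i(\nu_j+\delta_{ij})\,Q_{ij}.
\label{freq}
\end{equation}
In laboratory units the coefficient $A$ is proportional to $Ng_{dd}/m$, and it can be absorbed in the overall scale of the radii. The frequencies thus depend only on the three $\omega_i$ and on the axis chosen for the field.

A modulation of the trap, followed by free oscillation and time of flight, is one admissible choice of $\Omega(t)$. Applying the result to each of the two field orientations used in \cite{bismut}, we find in the thermodynamic limit
\begin{equation}
\delta_Q=\delta_Q^{\rm TF}\big|_{\varepsilon_{dd}=1},\qquad
\delta_\sigma=\delta_\sigma^{\rm TF}\big|_{\varepsilon_{dd}=1}
\label{sat}
\end{equation}
for every $\varepsilon_{dd}>1$, provided both envelopes have a peak density below $n_0$.

The trap $\omega_x=\omega_y=\omega_\perp$, $\omega_z=\sqrt3\,\omega_\perp$ can be solved in closed form. Its envelope is spherical, with $Q_i=\frac25R^{-5}$ and $Q_{ij}=\frac27R^{-7}$, and Eq.~(\ref{freq}) gives
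\begin{equation}
\frac{\omega^2}{\omega_\perp^2}=\frac{10}7,\qquad\frac5{14}\big(19\mp\sqrt{193}\big).
\end{equation}
Without DDI the TF values are 2, 3 and 10 \cite{stringari}. The three frequencies are therefore shifted by about $-15\%$, $-22\%$ and $+8\%$, whatever the value of $\varepsilon_{dd}>1$.

A smooth density profile does not reproduce this limit. If the TF equations are continued beyond $\varepsilon_{dd}=1$, they require $\omega_z^2/\omega_\perp^2=(5+4\varepsilon_{dd})/(5-2\varepsilon_{dd})$ for a spherical cloud. This is $4.8$ at $\varepsilon_{dd}=1.4$, instead of 3. Adding quantum fluctuations to the parabolic ansatz does not remove the discrepancy. By Eq.~(\ref{eos}), such a profile with $\bar n<1$ has a negative integrated pressure, which remains finite as $N\to\infty$.

Equation (\ref{scale}) also contains the scissors mode in the plane normal to the field. Take $\omega_x\ne\omega_y$. A small shear $(x,y)\to(x+sy,y+sx)$ rotates the envelope, and its dipolar potential, by the angle $\varphi=s(R_x^2+R_y^2)/(R_x^2-R_y^2)$. At equilibrium this potential balances the trap, so $\ddot s=(\omega_x^2-\omega_y^2)\varphi$ and
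\begin{equation}
\omega_{\rm sc}^2=(\omega_y^2-\omega_x^2)\,\frac{R_x^2+R_y^2}{R_x^2-R_y^2}.
\end{equation}
This is the frequency usually associated with irrotational superfluid flow. Here it holds even for disconnected fragments with arbitrary phases. Norcia \emph{et al.}\ \cite{norcia} found frequencies close to this expression in experiments on droplet arrays, and in simulations down to vanishing connection between droplets. Our result shows that it becomes exact for large clouds.

The scope of the result has three limits. First, it concerns the model (\ref{gp}), with $N\to\infty$ taken at fixed amplitude and duration. We have not optimized $\alpha$ or evaluated $C$, so we give no error bar for present arrays of a few droplets, in which several frequencies can appear \cite{tanzi,norcia}. Second, it excludes modes that tilt the fragments away from the field, for which $|\partial_tc|\lesssim c$ fails. Third, the condition on the peak density cannot be dropped: if $\int w\to0$, the local average of $n$ cannot exceed 1.

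In conclusion, we have extended the exact large-$N$ theory of the dipolar shift of shape oscillations to $\varepsilon_{dd}>1$. Although the gas is fragmented, its envelope obeys closed scaling equations, because the liquid can expand into the surrounding vacuum and its pressure does no net work. The shifts measured in chromium then saturate at values fixed by the trap. These values provide a parameter-free reference for experiments on large, strongly dipolar gases.

\end{document}
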